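# A short proof of the Yezzi–Mennucci existence theorem for H⁰ geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yezzi and Mennucci proved that the geometric $H^0$ energy of paths of closed curves has a minimizer when the lengths are prescribed and the curvature is constrained. We derive this from one integration by parts, which yields both the bound on the tangential velocity and the strong convergence of the tangents. Semicontinuity of the energy then reduces to that of a Hilbert norm. The proof applies directly to nonsmooth curves and keeps the given parametrizations of the end curves.

## 1. The theorem

Let $S=\mathbb R/\mathbb Z$ and $I=S\times[0,1]$. A *homotopy* is a continuous map $C:I\to\mathbb R^n$. Its *slices* are the curves $C(\cdot,v)$.

A Lipschitz curve $c:S\to\mathbb R^n$ has *curvature in the measure sense* if $c'=|c'|T$ a.e. for a function $T$ of bounded variation with $|T|\le1$. We take $T$ right-continuous. The curvature is the vector measure $dT$. If $c'\neq0$ a.e., then $T$ is the unit tangent. Where $c$ pauses, any convention for $T$ may be used, including the convention $T=0$ of [YM].

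Fix $M>0$, and let $\mathcal A$ be the set of such curves with $|dT|(S)\le M$. Write $\pi=\mathrm{Id}-T\otimes T$ for the normal projection along a slice. The energy of a homotopy is
$$E(C)=\int_I|\pi C_v|^2\,|C_\theta|\,d\theta\,dv .$$

**Theorem** (Yezzi–Mennucci [YM, §4.4]). *Let $c_0,c_1\in\mathcal A$, and let $l:[0,1]\to(0,\infty)$ be continuous. Let $\mathcal B$ be the class of homotopies $C$ such that:*

* **(a)** *$C\in H^1(I)$, and every slice $C(\cdot,v)$ lies in $\mathcal A$ and has length $l(v)$;*
* **(b)** *$C(\cdot,0)=c_0$ and $C(\cdot,1)=c_1$;*
* **(c)** *$C_v$ is continuous and $\displaystyle\int_0^1\Big(\int_S|C_v\cdot dT|\Big)^2dv\le M$.*

*If $\mathcal B\ne\emptyset$, there is a homotopy $C^*$ satisfying (a) and (b), though possibly not (c), with $E(C^*)\le\inf_{\mathcal B}E$.*

Two points about (c) need comment.

* The absolute value is missing from the displayed hypothesis in [YM], but it is present where that hypothesis is used [YM, §4.2].
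* Continuity of $C_v$ serves to define the integral, so we count it as part of the condition that $C^*$ may lose. The proof in [YM] likewise produces only an $H^1$ limit.

Both readings are forced: Section 4 shows that the theorem is false if either is changed.

The paper [YM] also asks that the curvatures of the slices form a measure on $I$. This is automatic for $C^*$, because $|\int_I T\cdot\varphi_\theta|\le M\|\varphi\|_\infty$ for smooth $\varphi$.

### Previous work

Without constraints, the infimum of $E$ is zero [MM]. The only proof of the theorem that I know is the original one [YM, §§4.1–4.4]. It passes to constant speed, shifts the starting point of each slice, and applies the direct method. This plan is carried out with three separate arguments:

1. a bound on the tangential velocity, proved for $C^2$ homotopies with a Poincaré inequality;
2. a weak closure result and a contradiction argument using BV compactness, to show that the limit loses no length;
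3. the semicontinuity theorem for polyconvex integrands, followed by a monotone approximation of $l$ by step functions.

Later existence theorems concern other metrics, such as conformal metrics [Sh], $BV^2$ metrics [NPV] and Sobolev metrics [NPV, B].

### What is new

We keep the plan of [YM] but replace the three arguments by identity (1) below. Discarding its last term gives the first. Keeping that term gives the second, in quantitative form, and makes the third unnecessary. Beyond basic calculus of Lipschitz, BV and Sobolev functions, we use only the Arzelà–Ascoli theorem and weak compactness in Hilbert space.

Steps 1 and 2 of Section 2 replace the whole original proof. They need no $C^2$ assumption, and they identify a closed class in which the minimum is attained. The original proof stops with reparametrized end curves. Step 3 restores (b) exactly, and Section 3 supplements it when an end curve is not immersed. Section 4 is not part of the proof.

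The integration by parts is the classical first variation of length (see [Su, §3]), with its remainder retained. Related bounds for differences of lengths appear in [CE, F]. For smooth curves, formula (5) is the familiar tangential velocity that preserves constant speed [HLS].

## 2. The proof

Let $c,\tilde c\in\mathcal A$ have tangents $T,\tilde T$, and put $u=\tilde c-c$. Almost everywhere,
$$|\tilde c'|-|c'|=T\cdot u'+(1-T\cdot\tilde T)|\tilde c'|.$$
Integrating by parts gives, for $0\le\theta\le1$,
$$\int_0^\theta\big(|\tilde c'|-|c'|\big)=\big[T\cdot u\big]_0^\theta-\int_{(0,\theta]}u\cdot dT+\int_0^\theta(1-T\cdot\tilde T)\,|\tilde c'| .\tag{1}$$
The last term is nonnegative.

Let $\mathcal K$ be the class of homotopies $\Gamma(x,v)$ that satisfy (a) and have these properties:

* each slice has constant speed $|\Gamma_x|=l(v)$;
* the end slices are the constant-speed parametrizations of $c_0$ and $c_1$, with arbitrary starting points;
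* for some $g\in L^2(0,1)$,
$$|T\cdot\Gamma_v|\le g(v)\quad\text{a.e. on }I.\tag{2}$$

Let $\mathcal K_M$ be the subclass in which one can take $\int_0^1g^2\le M$.

### Step 1. Every $C\in\mathcal B$ has a reparametrization in $\mathcal K_M$ with the same energy

Put $V=C_v$, and let $s(\theta,v)=\int_0^\theta|C_\theta(\cdot,v)|$ be arclength. Apply (1) to the slices at times $v$ and $w$, and discard the last term:
$$s(\theta,w)-s(\theta,v)\ \ge\ \big[T\cdot u\big]_0^\theta-\int_{(0,\theta]}u\cdot dT,\qquad u=\int_v^wV(\cdot,t)\,dt .\tag{3}$$
The right side is at least $-(M+2)\|V\|_\infty|w-v|$. Exchanging $v$ and $w$ shows that $s$ is Lipschitz in $v$, uniformly in $\theta$. Hence so are $l=s(1,\cdot)$ and $\sigma=s/l$.

Both sides of (3) vanish at $w=v$, so their derivatives agree there whenever $s_v$ exists and $0<v<1$:
$$s_v=\big[T\cdot V\big]_0^\theta-\mu\big((0,\theta]\big),\qquad l'=-\mu(S),\qquad\text{where }\mu=V\cdot dT .\tag{4}$$

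Define the constant-speed homotopy $\Gamma$ by $C(\theta,v)=\Gamma(\sigma(\theta,v),v)$. It is Lipschitz on $I$, since for $x=\sigma(\theta,v)$,
$$|\Gamma(x,w)-\Gamma(x,v)|\le l(w)\,|\sigma(\theta,v)-\sigma(\theta,w)|+|C(\theta,w)-C(\theta,v)| .$$
For fixed $v$, let $\theta(x)$ be the largest solution of $\sigma(\theta,v)=x$. The substitution $l\,dx=|C_\theta|\,d\theta$ gives $\Gamma_x=l\,T(\theta(x))$ a.e. A monotone substitution does not increase variation, so the slices of $\Gamma$ lie in $\mathcal A$.

By Rademacher's theorem, $\Gamma$ and $l$ are differentiable at almost every $(x,v)$. Since $\sigma(\theta,\cdot)$ is Lipschitz, at almost every such point we have, with $\theta=\theta(x)$,
$$C(\theta,w)-C(\theta,v)=\big(\sigma(\theta,w)-x\big)\,l\,T+(w-v)\,\Gamma_v+o(|w-v|).$$
Thus $\sigma_v(\theta,v)$ exists and $V=l\sigma_vT+\Gamma_v$.

The normal part of this equation gives $E(\Gamma)=E(C)$. By (4) and $l\sigma_v=s_v-xl'$, the tangential part is
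$$T\cdot\Gamma_v=(T\cdot V)(0,v)+\mu\big((0,\theta(x)]\big)-x\,\mu(S).\tag{5}$$
The values of (5) at two points $x<y$ differ by $\int_S\big(\mathbf 1_{(\theta(x),\theta(y)]}-(y-x)\big)\,d\mu$. This has modulus at most $g(v):=|\mu|(S)$, and $\int g^2\le M$ by (c).

Therefore $T\cdot\Gamma_v$ is within $g(v)$ of its mean $b(v)$ over $S$. Passing to $\Gamma\big(x-\int_0^vb/l,\ v\big)$ subtracts $bT$ from the velocity. This gives (2) and leaves the energy unchanged. ∎

### Step 2. $E$ attains its minimum on $\mathcal K_M$

Take a minimizing sequence $\Gamma_k$, with tangents $T_k$ and bounds $g_k$ in (2). For some constant $R$,
$$\int_I|\partial_v\Gamma_k|^2\le M+\frac{E(\Gamma_k)}{\min l}\le R^2 .$$
Averaging over $[x,x+\delta]$ and applying Cauchy–Schwarz gives, for $0<\delta\le1$,
$$|\Gamma_k(x,w)-\Gamma_k(x,v)|\le2\delta\max l+R\sqrt{|w-v|/\delta}.$$
So the $\Gamma_k$ are equicontinuous. They are bounded because their initial slices have the same image. Along a subsequence, $\Gamma_k\to\Gamma$ uniformly and weakly in $H^1$, and $g_k\rightharpoonup g$ in $L^2$ with $\int g^2\le M$. We may also assume that the starting points of the end slices converge.

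Now apply (1), with $\theta=1$, to $\Gamma_k(\cdot,v)$ and $\Gamma_j(\cdot,v)$. These curves have the same constant speed, so
$$\frac{l(v)}2\int_S|T_j-T_k|^2\,dx=\int_S(\Gamma_j-\Gamma_k)\cdot dT_k\le M\,\|\Gamma_j-\Gamma_k\|_\infty .\tag{6}$$
Thus $T_k(\cdot,v)$ converges in $L^2(S)$, uniformly in $v$, to a unit field $T$, and $\Gamma_x=lT$ on every slice. The inequality $|\int_ST_k\cdot\varphi'|\le M\|\varphi\|_\infty$ passes to the limit. Hence every slice of $\Gamma$ lies in $\mathcal A$ and has speed $l(v)$.

The $T_k$ are bounded and converge strongly, while the $\partial_v\Gamma_k$ converge weakly. Consequently
$$T_k\cdot\partial_v\Gamma_k\rightharpoonup T\cdot\Gamma_v,\qquad \sqrt l\,\pi_k\partial_v\Gamma_k\rightharpoonup\sqrt l\,\pi\Gamma_v\qquad\text{in }L^2(I).$$
By the first limit, the inequalities $\pm T_k\cdot\partial_v\Gamma_k\le g_k$ give (2), so $\Gamma\in\mathcal K_M$. By the second,
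$$E(\Gamma)=\|\sqrt l\,\pi\Gamma_v\|_{L^2}^2\le\liminf_k E(\Gamma_k).\qquad∎$$

### Step 3. Restoring the parametrizations of the end curves

By Steps 1 and 2, there is $\Gamma\in\mathcal K_M$ with $E(\Gamma)\le\inf_{\mathcal B}E$. For $i=0,1$, write $c_i(\theta)=\Gamma(\sigma_i(\theta),i)$, where $\sigma_i:\mathbb R\to\mathbb R$ is a primitive of $|c_i'|/l(i)$. Then $\sigma_i(\theta+1)=\sigma_i(\theta)+1$. Put
$$\bar\sigma=(1-v)\sigma_0+v\sigma_1 .$$

Suppose that $c_0$ and $c_1$ are immersed, meaning that their speeds are bounded away from zero. Then $(\theta,v)\mapsto(\bar\sigma(\theta,v),v)$ is a bi-Lipschitz map of $I$. So $C^*(\theta,v)=\Gamma(\bar\sigma(\theta,v),v)$ satisfies (a) and (b), and $E(C^*)=E(\Gamma)$. This proves the theorem for immersed end curves. ∎

## 3. End curves that are not immersed

In this case only the $H^1$ regularity in Step 3 needs attention. For $\Gamma\in\mathcal K$ define
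$$\nu(v)=\Big(l(v)\int_S|\pi\Gamma_v|^2dx\Big)^{1/2},\qquad\text{so that }E(\Gamma)=\int_0^1\nu^2 .$$
Put
$$\rho(v)=\big(v(1-v)\big)^{2/3},\qquad\psi=\rho\,\theta+(1-\rho)\bar\sigma,\qquad C^*(\theta,v)=\Gamma(\psi(\theta,v),v).$$
Since $\psi_\theta\ge\rho$, this substitution is locally bi-Lipschitz for $0<v<1$. So $C^*$ is a homotopy with the required slices and ends, and $E(C^*)=E(\Gamma)$.

The derivative $C^*_\theta$ is bounded. The tangential part of $C_v^*$ is at most $g+l|\psi_v|$, which is square integrable because $\rho'\in L^2$. The normal part satisfies $\int_S|\pi C^*_v|^2d\theta\le\nu^2/(l\rho)$. Hence $C^*\in H^1(I)$ if $\int_0^1\nu^2/\rho<\infty$, and the following lemma completes the proof.

**Lemma.** *Every $\Gamma\in\mathcal K$ can be replaced by a member of $\mathcal K$ with no greater energy and with $\int_0^1\nu^2/\rho<\infty$.*

*Proof.* We treat $[0,\frac12]$, the other half being symmetric. For $0<r\le\frac12$, let $m_r$ and $q_r$ be the mean and the root mean square of $\nu$ on $[0,r]$. Thus $m_r\le q_r$.

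Given an increasing Lipschitz bijection $\tau$ of $[0,r]$, replace $\Gamma$ on $[0,r]$ by
$$\tilde\Gamma(x,t)=\lambda(t)\,\Gamma(x,\tau(t)),\qquad\lambda(t)=l(t)/l(\tau(t)).$$
Here $\lambda(0)=\lambda(r)=1$. As $l$ is Lipschitz by Step 1, we have $\lambda=1+O(r)$ and $\lambda'=O(1+\tau')$. Also $\tilde\Gamma_t=\lambda'\Gamma+\lambda\tau'\Gamma_v$, and $f\mapsto\tau'\,(f\circ\tau)$ maps $L^2$ into $L^2$. So $\tilde\Gamma\in\mathcal K$, and on $[0,r]$,
$$\tilde\nu\le\lambda^{3/2}\tau'\,(\nu\circ\tau)+\sqrt l\,|\lambda'|\,\|\Gamma\|_\infty\le(1+Ar)\,\tau'\,(\nu\circ\tau+A)+A,$$
where $A>0$ is independent of $r$ and $\tau$.

Choose for $\tau$ the inverse of $v\mapsto\int_0^v(\nu+A)/(m_r+A)$. It is Lipschitz, and $\tau'\,(\nu\circ\tau+A)=m_r+A$ a.e. Therefore
$$\tilde\nu\le m_r+K\ \text{ on }[0,r],\qquad K=A\int_0^1\nu+A^2+2A .$$
If $m_r+K\le q_r$ for some $r$, this replacement does not increase the energy and makes $\nu$ bounded near $0$, which suffices.

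Otherwise we keep $\Gamma$. For every $r$ we then have $\frac1r\int_0^r(\nu-m_r)^2=q_r^2-m_r^2\le2Kq_r$. The triangle inequality in $L^2(0,r/2)$ gives
$$q_{r/2}\le m_r+2\sqrt{Kq_r}\le\big(\sqrt{q_r}+\sqrt K\big)^2 .$$
Thus $q_{2^{-j}}=O(j^2)$. Summing over dyadic intervals,
$$\int_0^{1/2}\nu^2/\rho\ \le\ \mathrm{const}\cdot\sum_{j\ge1}2^{-j/3}j^4<\infty.\qquad∎$$

## 4. Why condition (c) must be read as stated

**Proposition.** *The theorem becomes false if (i) the absolute value in (c) is omitted, or (ii) $C^*_v$ is required to be continuous.*

The example uses the swept-area bound of [MM], whose equality case was studied in [Sh].

*Proof.* Take $n=2$, $M=256$ and $l(v)=4+8v$. Let $(X(\theta),Y(\theta))$ traverse the boundary of $[-1,1]^2$ counterclockwise at constant speed, starting at $(1,0)$. Put $Z(\theta)=|4\theta-2|-1$ on $[0,1]$. For $a\in\{0,5\}$, let
$$c_0=(a+Z,0),\qquad c_1=(2X,Y).$$
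These are a doubly traversed segment and a rectangle of area $8$.

*Competitors.* For $k\ge3$, choose $\chi_k,\beta_k\in C^1[0,1]$ such that:

* $0\le\chi_k\le1$, $\chi_k(0)=1$, and $\chi_k=0$ on $[1/k,1]$;
* $\beta_k=0$ on $[0,1/k]$, $\beta_k(1)=1$, $0\le\beta_k'\le2$, and $\beta_k'\to1$ a.e.

With $\alpha_k=1+2v-\beta_k$, set
$$C_k=\big(a\chi_k+\alpha_k(\chi_kZ+(1-\chi_k)X),\ \beta_kY\big).$$
Until time $1/k$, the slices are doubled segments moving within the horizontal axis, at no cost. Afterwards they are rectangles with half-sides $\alpha_k,\beta_k$. All have length $l(v)$ and curvature mass at most $8$. So (a) and (b) hold, $\partial_vC_k$ is continuous, and
$$E(C_k)=4\int_0^1\big(\alpha_k\beta_k'^2+\beta_k\alpha_k'^2\big)\,dv\longrightarrow8 .$$

By (4), whose proof did not use the integral bound, $\int_S\partial_vC_k\cdot dT=-8$. So $C_k$ satisfies (c) without the absolute value.

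If $a=0$, it satisfies (c) itself, because $|\partial_vC_k|\le2$ on the support of $dT$. Indeed, when $\chi_k>0$ that support is $\{0,\frac12\}$, where $X=Z$. When $\chi_k=0$, the velocity is $(\alpha_k'X,\beta_k'Y)$.

*Lower bound.* Let $C=(P,Q)$ satisfy (a) and (b). Put $J=\det(C_v,C_\theta)$, so that $|J|=|\pi C_v|\,|C_\theta|$. Let $f:\mathbb R\to[0,1]$ be smooth and equal to $1$ on $[-2,2]$, and let $F'=f$. The integral of the Jacobian of the $H^1$ map $(F(P),Q)$ depends only on its boundary values. Stokes' formula and Cauchy–Schwarz therefore give
$$8=\oint_{c_1}F(y_1)\,dy_2-\oint_{c_0}F(y_1)\,dy_2=\int_If(P)J\le E(C)^{1/2}\Big(\int_If(P)^2|C_\theta|\Big)^{1/2}.\tag{7}$$
Note also that $\int_I|C_\theta|=\int_0^1l=8$.

(i) Take $a=5$, and take $f=0$ on $[3,\infty)$. Then $f(P)=0$ for small $v$, so the last integral in (7) is less than $8$. Every $C$ satisfying (a) and (b) thus has $E(C)>8=\lim E(C_k)$.

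(ii) Take $a=0$ and $f=1$. If $E(C)\le\inf_{\mathcal B}E\le8$, equality holds in (7), so $J=|C_\theta|$ a.e. Suppose $C_v$ is continuous. As $v\to0$, the measures $C_\theta\,d\theta$ have bounded mass and converge weakly to $c_0'\,d\theta$. Lower semicontinuity of variation gives
$$\det\big(C_v(\cdot,0),c_0'\big)\ge|c_0'|\quad\text{a.e.}$$
Thus $Q_v(\cdot,0)\ge1$ on $(0,\frac12)$ and $Q_v(\cdot,0)\le-1$ on $(\frac12,1)$, contradicting continuity. ∎
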